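\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\I}[1]{[\![#1]\!]}
\newcommand{\J}[1]{(\!|#1|\!)}
\newcommand{\nf}[1]{{#1}{\downarrow}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\A}{\Rightarrow}
\newcommand{\G}{\Gamma}
\newcommand{\SN}{\mathrm{SN}}
\newcommand{\ms}{\mathsf}
\newcommand{\fB}{\ms{B}}
\newcommand{\fC}{\ms{C}}
\newcommand{\fc}{\ms{c}}
\newcommand{\ff}{\ms{f}}
\newcommand{\fg}{\ms{g}}
\newcommand{\fs}{\ms{s}}
\newcommand{\nat}{\ms{N}}
\newcommand{\bool}{\ms{bool}}
\newcommand{\true}{\ms{true}}
\newcommand{\false}{\ms{false}}
\newcommand{\fst}{\ms{fst}\,}
\newcommand{\snd}{\ms{snd}\,}
\newcommand{\letin}[3]{\ms{let}\ #1=#2\ \ms{in}\ #3}
\newcommand{\ite}[3]{\ms{if}\ #1\ \ms{then}\ #2\ \ms{else}\ #3}
\newcommand{\ka}{\mathfrak{a}}
\newcommand{\kb}{\mathfrak{b}}
\newcommand{\val}{{\vec\alpha}}

\begin{document}

\title{Measuring normal forms for proving the termination of higher-order
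conditional rewrite systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Blanqui and Riba gave a termination criterion for $\beta$-reduction combined
with conditional rewriting, based on types with quantified and constrained
size annotations. We give a simpler, self-contained proof of it. Sizes are
read on untyped normal forms, and types denote sets of terms subject to a
single closure condition. The criterion is false as printed: it accepts a
non-terminating rule with a repeated variable, and it omits two side
conditions. With these side conditions restored, we prove it for all
left-linear systems. A variant of the proof allows repeated variables, under a
restriction on the types of parameters and $\lambda$-bound variables.
\end{abstract}


\section{Introduction}

We consider the strong normalization of $\lambda$-terms containing functions
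defined by conditional rewrite rules. Such a function may terminate only
because of its conditions, as in:
\[
\begin{array}{r@{~\supset~}l}
\ms{lt}\,x\,y=\true &
\ms{range}\,x\,y\to\ms{cons}\,x\,(\ms{range}\,(\fs\,x)\,y)\\
\ms{lt}\,x\,y=\false & \ms{range}\,x\,y\to\ms{nil}
\end{array}
\]
No argument decreases in the recursive call. But let $\nat^\alpha$ be the type
of numbers of size exactly $\alpha$, and give $\ms{lt}$ the type
$\forall\alpha\beta\,\nat^\alpha\A\nat^\beta\A\bool^{lt(\alpha,\beta)}$. The
first right-hand side can then be type-checked under the constraint
$\alpha<\beta$, which shows that $\beta-\alpha$ decreases.

Size annotations go back to Hughes, Pareto and Sabry \cite{hps}. Xi used exact
sizes with explicit quantifiers and constraints \cite{xi}, and Blanqui brought
size annotations to rewriting \cite{b04}. Blanqui and Riba combined these ideas
into a criterion for conditional rules \cite[Theorem~3]{br}, which is our
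subject. The system is taken up again in Riba's thesis \cite{thesis}; our
comparisons and counterexamples refer to \cite{br} only. The later proofs of
size-based termination in \cite{broux,b18} concern criteria with neither
conditions nor existential size quantifiers.

The proof in \cite{br} uses saturated sets, which are given by four closure
conditions and a notion of elimination context. Base types are interpreted by
induction on a precedence on types and on sizes. A second induction of the same
kind yields a fifth closure condition, needed for rewriting. Matching is then
analyzed by means of minimal valuations. We replace this apparatus as follows:

\begin{itemize}
\item The sizes of a term are read on its normal form, regardless of types, so
that every strongly normalizing term has a size. Every unannotated base type
then denotes the set of all strongly normalizing terms. The two inductions
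disappear, and so does the hypothesis of a precedence on types. Matching
reduces to unfolding the definition of size.

\item Types denote sets that are downward closed for one preorder, the
inclusion of reachable values. Unions and intersections require no proof, and
one lemma covers $\beta$-redexes, conditionals and function calls.
\end{itemize}

Several ingredients are borrowed. The preorder is a form of the weak
observational preorder with which Riba studied unions of reducibility
candidates \cite{riba}. The height of the normal form serves as an informal
explanation of sizes in \cite{br,b18}, and Roux interprets refinement types
through normal forms, neutral ones matching every pattern \cite{roux}. The
general method is Tait's \cite{tait}. From \cite{br} we keep the outer
induction on calls and the idea of using confluence at first-order types. The
only result that we use without proof is Newman's lemma.

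The statement of \cite[Theorem~3]{br} cannot be proved literally, because it is
false. It accepts the non-terminating rule
\[
\ff\,x\,x\to\fst(\ms{0},\lambda z\,\ff\,z\,z).
\]
It also omits two side conditions that were presumably intended: a function
without measured arguments must not be recursive, and the conclusion on simply
typed terms requires simple parameter types. We give a counterexample for each
of the three points, and add no hypothesis other than those that exclude them.

Section~\ref{sec-def} recalls the type system. Section~\ref{sec-sn} interprets
types and proves that typing is sound. Section~\ref{sec-crit} proves the
criterion when no measured variable is repeated in a left-hand side, and gives
the counterexamples. Section~\ref{sec-rep} adapts the proof to repeated
variables.


\section{The calculus and its constrained types}
\label{sec-def}

The definitions of this section come from \cite{br}.

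\smallskip\noindent{\bf Terms.} With $x$ ranging over variables, $\fc$ over
constructors (among them $\true$ and $\false$) and $\ff$ over function symbols,
terms are given by
\[
\begin{array}{r@{~}c@{~}l}
t & ::= & x\mid\fc\mid\ff\mid\lambda x\,t\mid t\,t\mid(t,t)\mid\fst t\mid\snd t\\
& \mid & \letin{x}{t}{t}\mid\ite{t}{t}{t}.
\end{array}
\]
Vectors denote possibly empty sequences, and statements about them are read
componentwise. We write $u_x^t$ for the substitution of $t$ for $x$ in $u$.

\smallskip\noindent{\bf Sizes and constraints.} There are two sorts of sizes,
with domains $D_{nat}=\mathbb{N}$ and $D_{bool}=\{\mathrm{t},\mathrm{f}\}$.
Size expressions $a,b$ are built from size variables $\alpha,\beta$ and
interpreted symbols, including $0$, $1$, $+$, $\max$, $\mathrm{t}$ and
$\mathrm{f}$. We put $\true^*=\mathrm{t}$ and $\false^*=\mathrm{f}$. We also put
$h(\vec a)=0$ if $\vec a$ is empty, and $h(\vec a)=1+\max(\vec a)$ otherwise.

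Constraints $C,P$ are first-order formulas on sizes, and $\vdash C$ means that
every valuation $\mu$ of the size variables satisfies $C$. We write
$\mu[\val|P]$ for the set of valuations that satisfy $P$ and agree with $\mu$
outside $\val$.

\smallskip\noindent{\bf Types.} Let $\fB,\fC$ range over type names. The name
$\bool$ takes annotations of sort $bool$, and the others of sort $nat$.
\[
\begin{array}{l@{\qquad}r@{~::=~}l}
\mbox{types} & T &
\fB^a\mid T\A T\mid T\times T\mid\forall\val P\,T\mid\exists\val P\,T\\
\mbox{simple types} & S & \fB\mid S\A S\mid S\times S\\
\mbox{basic types} & B & \fB^a\mid B\times B\\
\exists\mbox{-basic types} & E &
B\mid\exists\val P\,E\quad\mbox{where }\vdash\exists\val P
\end{array}
\]
Quantifiers extend as far to the right as possible, the constraint $\top$ is
omitted, and $\fB$ alone stands for $\exists\alpha\,\fB^\alpha$. Erasing the
annotations and quantifiers of $T$ gives a simple type $\ov{T}$.

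\smallskip\noindent{\bf Subtyping.} For types with the same erasure, the
constraint $\J{T\le U}$ is computed by the following clauses, in which $\val$
is not free in $T$. The order in which they are applied, partly fixed in
\cite{br}, will not matter.
\[
\begin{array}{r@{~=~}l}
\J{\fB^a\le\fB^b} & (a=b)\\
\J{T\A U\le T'\A U'} & \J{T'\le T}\wedge\J{U\le U'}\\
\J{T\times U\le T'\times U'} & \J{T\le T'}\wedge\J{U\le U'}\\
\J{T\le\exists\val P\,U} & \exists\val(P\wedge\J{T\le U})\\
\J{\exists\val P\,U\le T} & \forall\val(P\supset\J{U\le T})\\
\J{T\le\forall\val P\,U} & \forall\val(P\supset\J{T\le U})\\
\J{\forall\val P\,U\le T} & \exists\val(P\wedge\J{U\le T})
\end{array}
\]

\smallskip\noindent{\bf Typing.} Figure~\ref{fig-typ} defines
$C;\G\vdash_\rho t:T$ for a partial assignment $\rho$ of types to symbols. Size
variables free in $\rho$ behave as constants. We fix an assignment $\tau$ of
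closed types with $\tau_\true=\bool^{\mathrm{t}}$,
$\tau_\false=\bool^{\mathrm{f}}$ and, for the other symbols,
\[
\tau_\fc=\vec\fC\A\forall\val\,\vec\fB^\val\A\fB^{h(\val)},\qquad
\tau_\ff=\vec T\A\forall\val\,\vec\fB^\val\A T
\quad\mbox{with $T$ $\exists$-basic.}
\]
We call $\vec T$ the {\em parameter types} of $\ff$, and $|\vec T|+|\val|$ its
{\em arity}. A {\em call} is a function symbol applied to exactly that many
arguments.

The set $\Lambda(\tau)$ consists of the terms $t$ such that
$C;\G\vdash_\tau t:T$ for some $\G$, $T$ and $C$ with $\vdash C$. The set
$\ov\Lambda(\ov\tau)$ of {\em simply typable} terms is defined likewise from
$\ov\tau$, with simple types only and without the quantifier rules and (sub).

\begin{figure}[t]
\caption{Typing rules (the index $\rho$ is omitted)\label{fig-typ}}
\small
\begin{gather*}
\mbox{(var)}~\frac{x:T\in\G}{C;\G\vdash x:T}\qquad
\mbox{(symb)}~\frac{\fg\in\mathrm{dom}(\rho)}{C;\G\vdash\fg:\rho_\fg}\\[1mm]
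\mbox{(abs)}~\frac{C;\G,x:T\vdash u:U\quad x\notin\G}
{C;\G\vdash\lambda x\,u:T\A U}\qquad
\mbox{(app)}~\frac{C;\G\vdash t:U\A V\quad C;\G\vdash u:U}
{C;\G\vdash t\,u:V}\\[1mm]
\mbox{(pair)}~\frac{C;\G\vdash u:U\quad C;\G\vdash v:V}
{C;\G\vdash(u,v):U\times V}\\[1mm]
\mbox{(fst)}~\frac{C;\G\vdash t:U\times V}{C;\G\vdash\fst t:U}\qquad
\mbox{(snd)}~\frac{C;\G\vdash t:U\times V}{C;\G\vdash\snd t:V}\\[1mm]
\mbox{(if)}~\frac{C;\G\vdash t:\bool\quad C;\G\vdash u:T\quad C;\G\vdash v:T
\quad T~\exists\mbox{-basic}}{C;\G\vdash\ite{t}{u}{v}:T}\\[1mm]
\mbox{(let)}~\frac{C;\G\vdash t:T\quad C;\G,x:T\vdash u:U\quad x\notin\G}
{C;\G\vdash\letin{x}{t}{u}:U}\\[1mm]
(\forall\mbox{intro})~\frac{C\wedge P;\G\vdash t:T\quad
\vdash C\supset\exists\val P\quad\val\notin C,\G,\rho}
{C;\G\vdash t:\forall\val P\,T}\\[1mm]
(\forall\mbox{elim})~\frac{C;\G\vdash t:\forall\val P\,T\quad
\vdash C\supset P_\val^{\vec a}}{C;\G\vdash t:T_\val^{\vec a}}\\[1mm]
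(\exists\mbox{intro})~\frac{C;\G\vdash t:T_\val^{\vec a}\quad
\vdash C\supset P_\val^{\vec a}}{C;\G\vdash t:\exists\val P\,T}\\[1mm]
(\exists\mbox{elim})~\frac{\begin{array}{c}
C;\G\vdash t:\exists\val P\,T\qquad C\wedge P;\G,x:T\vdash u:U\\
\vdash C\supset\exists\val P\qquad\val,x\notin C,\G,U,\rho\end{array}}
{C;\G\vdash\letin{x}{t}{u}:U}\\[1mm]
\mbox{(sub)}~\frac{C;\G\vdash t:T\quad\vdash C\supset\J{T\le U}}
{C;\G\vdash t:U}
\end{gather*}
\end{figure}

\smallskip\noindent{\bf Rewriting.} The $\beta$-contractions are:
\[
\begin{array}{r@{~\to~}l@{\qquad}r@{~\to~}l}
(\lambda x\,u)\,v & u_x^v & \letin{x}{v}{u} & u_x^v\\
\fst(u,v) & u & \ite{\true}{u}{v} & u\\
\snd(u,v) & v & \ite{\false}{u}{v} & v
\end{array}
\]
We fix a set $\mathcal{R}$ of rules
$\vec t=\vec\fc\supset\ff\,\vec x\,\vec l\to r$. Here $|\vec x|=|\vec T|$,
$|\vec l|=|\val|$, the $\vec l$ are constructor patterns, each $\fc_i$ is
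$\true$ or $\false$, and the free variables of $\vec t$ and $r$ occur in
$\ff\,\vec x\,\vec l$. Reduction $\to$ is the least relation closed under
contexts that contains the $\beta$-contractions and the steps
$(\ff\,\vec x\,\vec l)\sigma\to r\sigma$ with $\vec t\sigma\to^*\vec\fc$. It is
stable under substitution. A {\em reduct} is obtained by zero or more steps,
and $\SN$ is the set of strongly normalizing terms.

\smallskip\noindent{\bf Assumption:} As in \cite{br}, $\to$ is locally
confluent.

\smallskip
By Newman's lemma \cite{newman}, a terminating and locally confluent relation
is confluent. So all reducts of a term $t\in\SN$ have one and the same normal
form $\nf{t}$.


\section{Interpretation of types}
\label{sec-sn}

In this section, we interpret types by sets of strongly normalizing terms, and
reduce termination to a property of the symbols.

\begin{definition}[Lower sets]
A {\em value} is an abstraction, a pair, a constructor applied to any number of
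arguments, or a function symbol applied to fewer arguments than its arity. For
$s,t\in\SN$, let $s\preceq t$ if every value that is a reduct of $s$ is a
reduct of $t$. A {\em lower set} is a non-empty set $S\subseteq\SN$ such that
$s\preceq t\in S$ implies $s\in S$.
\end{definition}

A lower set is closed under reduction. It contains the least lower set $\bot$,
which consists of the terms of $\SN$ that reduce to no value, and in particular
it contains the variables. Unions and intersections of lower sets are lower
sets, the empty union being read as $\bot$ and the empty intersection as $\SN$.

\begin{definition}[Sizes]
For each sort $k$, a normal term $n$ has a non-empty set of sizes
$\|n\|_k\subseteq D_k$:
\begin{itemize}
\item $\|\fc\|_{bool}=\{\fc^*\}$ if $\fc$ is $\true$ or $\false$;
\item $\|\fc\,\vec v\,\vec u\|_{nat}=
\{h(\vec\kb)\mid\vec\kb\in\|\vec u\|_{nat}\}$ if
$\tau_\fc=\vec\fC\A\forall\val\,\vec\fB^\val\A\fB^{h(\val)}$,
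$|\vec v|=|\vec\fC|$ and $|\vec u|=|\val|$;
\item $\|n\|_k=D_k$ in all other cases.
\end{itemize}
For $\ka\in D_k$, let $I^\ka=\{t\in\SN\mid\ka\in\|\nf{t}\|_k\}$.
\end{definition}

Thus $\bigcup_{\ka\in D_k}I^\ka=\SN$. A term $\fc\,\vec v\,\vec u$ as above
reduces only in its arguments, so for $\ka\in\mathbb{N}$:
\begin{equation}
\label{eq-cons}
\fc\,\vec v\,\vec u\in I^\ka\iff
\vec v\in\SN\mbox{ and }\vec u\in I^{\vec\kb}
\mbox{ for some $\vec\kb$ with }\ka=h(\vec\kb).
\end{equation}

\begin{definition}[Interpretation]
An {\em elimination} $e$ is a context $[\,]\,u$ with $u\in\SN$, or $\fst[\,]$,
or $\snd[\,]$. Let $e^{-1}S=\{t\mid e[t]\in S\}$ and
\[
\begin{array}{r@{~=~}l}
\I{\fB^a}_\mu & I^{a\mu}\\[1mm]
\I{U\A V}_\mu & \bigcap_{u\in\I{U}_\mu}([\,]\,u)^{-1}\I{V}_\mu\\[1mm]
\I{U\times V}_\mu & (\fst[\,])^{-1}\I{U}_\mu\cap(\snd[\,])^{-1}\I{V}_\mu\\[1mm]
\I{\forall\val P\,T}_\mu & \bigcap_{\nu\in\mu[\val|P]}\I{T}_\nu\\[1mm]
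\I{\exists\val P\,T}_\mu & \bigcup_{\nu\in\mu[\val|P]}\I{T}_\nu.
\end{array}
\]
We omit $\mu$ for closed types. A symbol $\fg$ is {\em computable} if
$\fg\in\I{\tau_\fg}$.
\end{definition}

We have $\I{\fC}=\SN$ for every type name. Hence constructors are computable:
this is immediate for $\true$ and $\false$, and is (\ref{eq-cons}) from right
to left for the others.

\begin{lemma}
\label{lem-lower}
Every $\I{T}_\mu$ is a lower set.
\end{lemma}

\begin{proof}
By induction on $T$, it suffices to treat $I^\ka$, and $e^{-1}S$ for a lower
set $S$. Both are subsets of $\SN$. Both contain the variables, the second
because $e[x]\in\bot$.

Let $s\preceq t\in I^\ka$. If $\nf{s}$ is a value, it is a reduct of $t$ and so
equals $\nf{t}$. Otherwise it has all sizes. In both cases $s\in I^\ka$.

Let $s\preceq t$ with $e[t]\in S$, and follow a reduction from $e[s]$. As long
as the term in the hole is not a value, the whole term is neither a value nor a
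redex. The steps then take place in the hole or in the argument of $e$, which
cannot go on forever. As soon as the term in the hole is a value, it is a
reduct of $t$, and the whole term is a reduct of $e[t]$. Thus $e[s]\in\SN$ and
$e[s]\preceq e[t]$, so $e[s]\in S$.\qed
\end{proof}

\begin{lemma}
\label{lem-basic}
Let $T$ be $\exists$-basic. Then $\I{\ov{T}}=\SN$, and $s\in\I{T}_\mu$ whenever
$s\in\SN$ and $\nf{s}\in\I{T}_\mu$.
\end{lemma}

\begin{proof}
By induction on $T$. The case $\fB^a$ holds by definition, and an existential
quantifier gives a union over a non-empty index set. For products, note that
$s\in\SN$ implies $\fst s\in\SN$, since a step at the root yields a subterm of
a reduct of $s$. Moreover, $\nf{(\fst s)}$ is a reduct of $\fst(\nf{s})$. The
same holds for $\ms{snd}$, so the induction hypothesis applies to both
projections.\qed
\end{proof}

Let now $s$ be of one of the forms
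\[
(\lambda x\,u)\,v,\quad\letin{x}{v}{u},\quad\fst(u,v),\quad\snd(u,v),\quad
\ite{t}{u}{v},
\]
or a call $\ff\,\vec t$. Its {\em components} are the displayed terms
$t,u,v,\vec t$. An {\em exit} of $s$ is a term obtained by reducing the
components any number of times and then making one step at the root.

\begin{lemma}
\label{lem-exit}
Let the components of $s$ be in $\SN$. Then $s\in\I{T}_\mu$ in each of the
following cases:
\begin{itemize}
\item[(a)] $s$ has one of the first four forms and its contractum $s'$ is in
$\I{T}_\mu$;
\item[(b)] $T$ is $\exists$-basic and every exit of $s$ is in $\I{T}_\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (a), every exit is a reduct of $s'$. So in both cases the exits are in
$\SN$. A reduction from $s$ with no step at the root only reduces components,
hence is finite and meets no value. Therefore $s\in\SN$, and every value
reachable from $s$ is a reduct of an exit. In case (a), this gives
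$s\preceq s'$.

In case (b), by Lemma~\ref{lem-basic}, we only need $\nf{s}\in\I{T}_\mu$. This
holds if $\nf{s}$ is a reduct of an exit. Otherwise $\nf{s}$ is $s$ with its
components normalized, and it belongs to $\bot$.\qed
\end{proof}

\begin{theorem}[Soundness]
\label{thm-sound}
Let $C;\G\vdash_\rho t:T$ and $\mu\models C$. Suppose that
$\fg\in\I{\rho_\fg}_\mu$ for all $\fg\in\mathrm{dom}(\rho)$, and
$x\sigma\in\I{U}_\mu$ for all $x:U$ in $\G$. Then $t\sigma\in\I{T}_\mu$.
\end{theorem}

\begin{proof}
By induction on the derivation, with the notations of Figure~\ref{fig-typ} and
bound variables chosen fresh for $\sigma$. The rules (var), (symb), (app),
(fst) and (snd) hold by hypothesis or by definition.

\begin{description}
\item[(abs)] Let $v\in\I{T}_\mu$. By induction hypothesis,
$(u\sigma)_x^v\in\I{U}_\mu$. Hence $u\sigma\in\SN$, as reduction is stable
under substitution. Lemma~\ref{lem-exit}(a) gives
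$(\lambda x\,u\sigma)\,v\in\I{U}_\mu$.

\item[(let)] The same argument applies with $v=t\sigma$.

\item[($\exists$elim)] The set $\mu[\val|P]$ is not empty, so
$t\sigma\in\I{T}_\nu$ for some $\nu$ in it. Since $\val\notin C,\G,\rho$, we can
argue as for (let) at $\nu$. Finally, $\I{U}_\nu=\I{U}_\mu$.

\item[(pair)] Apply Lemma~\ref{lem-exit}(a) to both projections of
$(u\sigma,v\sigma)$.

\item[(if)] The exits are reducts of $u\sigma$ or $v\sigma$. Apply
Lemma~\ref{lem-exit}(b).

\item[($\forall$intro)] Apply the induction hypothesis at every valuation of
the non-empty set $\mu[\val|P]$.

\item[($\forall$elim), ($\exists$intro)] Let $\nu$ be $\mu$ with $\val$ sent to
$\vec a\mu$. Then $\nu\in\mu[\val|P]$ and
$\I{T_\val^{\vec a}}_\mu=\I{T}_\nu$.

\item[(sub)] By induction on the computation of $\J{T\le U}$, every $\mu$
satisfying it has $\I{T}_\mu\subseteq\I{U}_\mu$. Indeed, the first clause gives
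equal sets, the next two express the variance of $\A$ and $\times$, and the
last four hold because union and intersection are the supremum and infimum of
lower sets.\qed
\end{description}
\end{proof}

\begin{corollary}
\label{cor-sn}
If all symbols are computable, then $\Lambda(\tau)\subseteq\SN$. If moreover
all parameter types are simple, then $\ov\Lambda(\ov\tau)\subseteq\SN$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm-sound} to the identity substitution, with $\rho=\tau$ or
$\rho=\ov\tau$. In the second case we need $\fg\in\I{\ov{\tau_\fg}}$. This
follows from $\fg\in\I{\tau_\fg}$, because erasure leaves simple types
unchanged, every term of $\SN$ has a size of each sort, and the erased output
type denotes $\SN$.\qed
\end{proof}


\section{The termination criterion}
\label{sec-crit}

It remains to prove that function symbols are computable. Let $\ge$ be a
quasi-ordering on them with well-founded strict part $>$ and equivalence
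$\simeq$.

Each term variable $x$ is given its own fresh size variable $\varepsilon_x$.
The judgment $\G\leadsto p:\fB^a$, written $\alpha=a;\G\leadsto p:\fB^\alpha$
in \cite{br}, gives the size of a pattern and the types of its variables:
\begin{gather*}
x:\fB^{\varepsilon_x}\leadsto x:\fB^{\varepsilon_x}\qquad\qquad
\frac{\fc\in\{\true,\false\}}{\emptyset\leadsto\fc:\bool^{\fc^*}}\\[1mm]
\frac{\tau_\fc=\vec\fC\A\forall\val\,\vec\fB^\val\A\fB^{h(\val)}\qquad
\vec\G\leadsto\vec p:\vec\fB^{\vec a}}
{\vec y:\vec\fC,\vec\G\leadsto\fc\,\vec y\,\vec p:\fB^{h(\vec a)}}
\end{gather*}
The environments joined in the last rule must be {\em compatible}, that is,
agree on common variables. An occurrence of a variable is {\em measured} if it
is typed by the first rule.

\begin{definition}[Criterion]
\label{def-crit}
The system $\mathcal{R}$ {\em satisfies the criterion} if, for each $\ff$ with
$\tau_\ff=\vec T\A\forall\val\,\vec\fB^\val\A T$:
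\begin{itemize}
\item[(i)] a constraint $\val'<_\ff\val$, with no other free variables, defines
a well-founded ordering on tuples of sizes;
\item[(ii)] all $\fg\simeq\ff$ have the same $\vec\fB$ and the same ordering as
$\ff$;
\end{itemize}
and, for each rule $\vec t=\vec\fc\supset\ff\,\vec x\,\vec l\to r$, there are
$\vec a$, $\vec b$ and compatible $\vec\G$ with:
\begin{itemize}
\item[(iii)] $\vec\G\leadsto\vec l:\vec\fB^{\vec a}$;
\item[(iv)] $\val=\vec a;~\vec x:\vec T,\vec\G\vdash_{\tau^<}
\vec t:\bool^{\vec b}$;
\item[(v)] $\vec b=\vec\fc^*\wedge\val=\vec a;~
\vec x:\vec T,\vec\G\vdash_{\tau^<}r:T$.
\end{itemize}
Here $\tau^<$ agrees with $\tau$ on constructors and on symbols $\fg<\ff$. If
$\val$ is not empty and $\fg\simeq\ff$ has type
$\vec U\A\forall\val'\,\vec\fB^{\val'}\A U$ with $\val'$ fresh, then
\[
\tau^<_\fg=\vec U\A\forall\val'(\val'<_\ff\val)\,\vec\fB^{\val'}\A U.
\]
In all other cases, $\tau^<_\fg$ is undefined.
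\end{definition}

Together with the shapes of types and rules fixed in Section~\ref{sec-def},
these are the hypotheses of \cite[Theorem~3]{br}, with two changes. We have
dropped the precedence on type names, and we have added the words ``$\val$ is
not empty''.

\begin{theorem}[Termination criterion]
\label{thm-crit}
Suppose that $\mathcal{R}$ satisfies the criterion and that no variable has two
measured occurrences in a left-hand side, as is the case if $\mathcal{R}$ is
left-linear. Then $\Lambda(\tau)\subseteq\SN$. If all parameter types are
simple, then also $\ov\Lambda(\ov\tau)\subseteq\SN$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor-sn}, it suffices to show that, for all $\ff$ and $\mu$,
\[
\vec v\in\I{\vec T}\mbox{ and }\vec u\in I^{\val\mu}
\quad\mbox{imply}\quad\ff\,\vec v\,\vec u\in\I{T}_\mu.
\]
We use induction on $(\ff,\val\mu)$, comparing symbols by $>$ and, for
equivalent symbols, sizes by $<_\ff$. By Lemma~\ref{lem-exit}(b), we only have
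to consider an exit $r\sigma$, given by a rule with $\vec t\sigma\to^*\vec\fc$.
The terms $\vec x\sigma$ and $\vec l\sigma$ are reducts of $\vec v$ and
$\vec u$, so $\vec x\sigma\in\I{\vec T}$ and $\vec l\sigma\in I^{\val\mu}$.

Starting from $l_i\sigma\in I^{\alpha_i\mu}$, descend through each pattern
$l_i$. At a subpattern $p$ with $p\sigma\in I^\ka$, there are three cases:
\begin{itemize}
\item If $p=\fc\,\vec y\,\vec p$, then (\ref{eq-cons}) gives
$\vec y\sigma\in\SN=\I{\vec\fC}$ and $\vec p\sigma\in I^{\vec\kb}$ with
$\ka=h(\vec\kb)$. Continue with $\vec p$.
\item If $p$ is $\true$ or $\false$, then $\ka=p^*$.
\item If $p=x$, give $\varepsilon_x$ the value $\ka$. This happens at most once
for each $x$.
\end{itemize}
Updating $\mu$ with these values gives a valuation $\eta$ such that
$\val\eta=\val\mu=\vec a\eta$, and $x\sigma\in\I{U}_\eta$ for all $x:U$ in
$\vec x:\vec T,\vec\G$.

Next, $\fg\in\I{\tau^<_\fg}_\eta$ whenever $\tau^<_\fg$ is defined. We know this
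for constructors, and for function symbols it is the induction hypothesis. The
one exception is when $\fg\simeq\ff$ and no tuple lies below $\val\mu$. The
quantified type then denotes $\SN$, and we need $\fg\,\vec w\in\SN$ for
$\vec w\in\I{\vec U}$. This holds because $\val$ is not empty, so that
$\fg\,\vec w$ reduces only in $\vec w$.

Theorem~\ref{thm-sound} applied to (iv) now gives
$\vec t\sigma\in I^{\vec b\eta}$. These terms have normal forms $\vec\fc$, so
$\vec b\eta=\vec\fc^*$. We may therefore apply it to (v), and obtain
$r\sigma\in\I{T}_\eta=\I{T}_\mu$.\qed
\end{proof}

None of our three additional hypotheses can be omitted. The one-rule systems
below satisfy all the hypotheses printed in \cite{br}. They use the
constructors $\ms{0}:\nat^0$ and
$\fs:\forall\alpha\,\nat^\alpha\A\nat^{1+\alpha}$. In each of them, the rule is
unconditional and has no critical pair with itself or with $\beta$, so $\to$ is
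locally confluent.

\begin{example}[Repeated variables]
\label{ex-rep}
Take $\tau_\ff=\forall\alpha\beta\,\nat^\alpha\A\nat^\beta\A\nat^0$ and
\[
\ff\,x\,x\to r\quad\mbox{where}\quad r=\fst(\ms{0},\lambda z\,\ff\,z\,z).
\]
Let $(\alpha',\beta')<_\ff(\alpha,\beta)$ be
$\alpha=\beta\wedge\alpha'<\beta'$. This is a well-founded ordering, since it
allows no two consecutive descents. Matching gives the constraint
$\alpha=\varepsilon_x\wedge\beta=\varepsilon_x$, which implies
$(0,1)<_\ff(\alpha,\beta)$. Declare $z:\forall\gamma\,\nat^\gamma$. By
($\forall$elim), $z:\nat^0$ and $z:\nat^1$, so $\ff\,z\,z$ is typable with
$\tau^<$, and $r:\nat^0$. Yet
\[
\ff\,\ms{0}\,\ms{0}\to r\to\fst(\ms{0},\lambda z\,r)\to\cdots
\]
is an infinite reduction from a term of
$\Lambda(\tau)\cap\ov\Lambda(\ov\tau)$. The step that fails in \cite{br} is the
merging of the valuations that its Lemma~3 provides for the several arguments.
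The term $z$ has both sizes $0$ and $1$, and $\varepsilon_x$ cannot equal both.
\end{example}

\begin{example}[Parameter types]
Take $\tau_\ff=\nat^0\A\forall\alpha\,\nat^\alpha\A\nat^0$, the usual ordering
on $\mathbb{N}$, and $\ff\,x\,(\fs\,y)\to\ff\,x\,x$. The rule is accepted since
$0<1+\varepsilon_y$. But the simply typable term
$\ff\,(\fs\,\ms{0})\,(\fs\,\ms{0})$ rewrites to itself. Simple parameter types
are assumed in Corollary~2 of \cite{br}, but not in its Theorem~3.
\end{example}

\begin{example}[No measured argument]
Take $\tau_\ff=\nat^0$ and the looping rule $\ff\to\fst(\ms{0},\ff)$. Its
right-hand side has type $\nat^0$ as soon as $\tau^<$ gives $\ff$ any type at
all.
\end{example}


\section{Rules with repeated variables}
\label{sec-rep}

Example~\ref{ex-rep} combines a repeated variable with a bound variable that
has two sizes. Theorem~\ref{thm-crit} excludes the first feature. We now show
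that one may restrict the second instead.

\begin{theorem}
\label{thm-rep}
Suppose that $\mathcal{R}$ satisfies the criterion, that all parameter types
are simple, and that each use of (abs) in the derivations (iv) and (v) binds a
variable of simple or $\exists$-basic type. Then
$\Lambda(\tau)\cup\ov\Lambda(\ov\tau)\subseteq\SN$.
\end{theorem}

\begin{proof}
We run the same proof with exactly one size $|n|_k$ of each sort $k$ for each
normal term $n$. Let $\pi$ range over possibly empty stacks of projections.
They address the leaves $\fB^a$ of a basic type. Define $|n|_k$ by induction on
the length of $n$, omitting the sort when it is clear:
\begin{itemize}
\item $|\fc|_{bool}=\fc^*$ for the booleans, and
$|\fc\,\vec v\,\vec u|_{nat}=h(|u_1|,\ldots,|u_m|)$ for the other fully applied
constructors.
\item $|\pi[\ite{t}{u}{v}]|_k=|\nf{\pi[u]}|_k$. As $u$ is normal, $\pi[u]$
reduces by projection steps only, so its normal form exists and is shorter than
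$n$.
\item Let $\ff\,\vec v\,\vec u$ be a normal call with output type
$\exists\vec\beta_1P_1\ldots\exists\vec\beta_jP_j\,B$, where $B$ is basic. Give
each $\alpha_i$ the value $|u_i|$, and choose witnesses for $P_1,\ldots,P_j$ in
turn. Let $\nu$ be the resulting valuation. Put
$|\pi[\ff\,\vec v\,\vec u]|=a\nu$ for each leaf $\fB^a$ of $B$, $\pi$ being its
address.
\item The remaining sizes are arbitrary, except that every size is taken by
some variable.
\end{itemize}
Use $\{|n|_k\}$ in place of $\|n\|_k$. Then (\ref{eq-cons}) and $\I{\fC}=\SN$
still hold, so simple types denote the same sets as before. Add the requirement
$\nf{s}=\nf{t}$ to the definition of $s\preceq t$, allow lower sets to be empty,
and read the empty union as $\emptyset$.

Each $I^\ka$ is now trivially a lower set. The rest of Lemma~\ref{lem-lower},
Lemma~\ref{lem-basic} and Lemma~\ref{lem-exit}(a) keep their proofs, because
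reduction preserves normal forms and eliminations preserve their equality. In
Theorem~\ref{thm-sound} and in the induction of Theorem~\ref{thm-crit}, three
points change.

First, in (abs), we need $\I{T}_\mu\ne\emptyset$. A simple type contains the
variables, and an $\exists$-basic type contains a nested pair of variables of
suitable sizes.

Second, the last sentence of the proof of Lemma~\ref{lem-exit}(b) is no longer
available. In the two uses of (b), we must check that $\nf{s}\in\I{T}_\mu$ when
$\nf{s}$ is $s$ with its components normalized. Now a term $t\in\SN$ lies in
$\I{B}_\nu$, for $B$ basic, exactly when $|\nf{\pi[t]}|=a\nu$ at each leaf. So
a normal conditional lies in every $\exists$-basic type that contains its first
branch, which settles (if). A normal call $\ff\,\vec v\,\vec u$ with
$\vec u\in I^{\val\mu}$ has $|u_i|=\alpha_i\mu$, and lies in $\I{T}_\mu$ by the
choice of its sizes.

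Third, in the descent through the patterns, $\varepsilon_x$ may receive a value
several times. This value is always $|\nf{(x\sigma)}|$, so $\eta$ is well
defined.

Hence all symbols are computable for the new interpretation. As in
Corollary~\ref{cor-sn}, each $\fg$ is in $\I{\ov{\tau_\fg}}$, a set common to
both interpretations. The original Theorem~\ref{thm-sound} then gives
$\ov\Lambda(\ov\tau)\subseteq\SN$.

For a term of $\Lambda(\tau)$, erase the types in its derivation. The rule
($\exists$elim) becomes (let), and the other quantifier rules and (sub) vanish.
We get a simple derivation, except that (if) may occur at any type $\ov{T}$
with $T$ $\exists$-basic. Such a use is sound too: $\I{\ov{T}}=\SN$, and a
conditional with components in $\SN$ is in $\SN$, its exits being reducts of
its branches. So $\Lambda(\tau)\subseteq\SN$.\qed
\end{proof}


\section{Conclusion and future work}

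Once sizes are read on normal forms, the corrected criterion of Blanqui and
Riba follows from three short lemmas, the soundness of typing and one induction
on calls. A repeated variable may be used to infer that two sizes are equal, or
a variable may be declared with several sizes, but allowing both is unsound.
Two extensions would need further ideas:

\begin{itemize}
\item Constructors with functional arguments, as in \cite{b04,b18}. Matching
would then extract functions from data, so a base type could no longer denote
all of $\SN$.
\item Systems that are not locally confluent. A call could then have exits of
different sizes, and there would be no single witness for ($\exists$elim).
\end{itemize}


\begin{thebibliography}{11}

\bibitem{b04}
F.~Blanqui. A type-based termination criterion for dependently-typed
higher-order rewrite systems. In {\em Proc. of RTA 2004}, LNCS 3091.

\bibitem{b18}
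F.~Blanqui. Size-based termination of higher-order rewriting. {\em Journal of
Functional Programming} 28, 2018. arXiv:1802.06603.

\bibitem{br}
F.~Blanqui and C.~Riba. Combining typing and size constraints for checking the
termination of higher-order conditional rewrite systems. In {\em Proc. of LPAR
2006}, LNCS 4246. Statements and numbering are those of arXiv:cs/0609013.

\bibitem{broux}
F.~Blanqui and C.~Roux. On the relation between sized-types based termination
and semantic labelling. In {\em Proc. of CSL 2009}, LNCS 5771. arXiv:0906.4173.

\bibitem{hps}
J.~Hughes, L.~Pareto and A.~Sabry. Proving the correctness of reactive systems
using sized types. In {\em Proc. of POPL 1996}.

\bibitem{newman}
M.~H.~A. Newman. On theories with a combinatorial definition of
``equivalence''. {\em Annals of Mathematics} 43(2), 1942.

\bibitem{riba}
C.~Riba. On the stability by union of reducibility candidates. In {\em Proc. of
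FoSSaCS 2007}, LNCS 4423.

\bibitem{thesis}
C.~Riba. {\em D\'efinitions par r\'e\'ecriture dans le lambda-calcul :
confluence, r\'eductibilit\'e et typage}. PhD thesis, Institut National
Polytechnique de Lorraine, 2007.

\bibitem{roux}
C.~Roux. Refinement types as higher-order dependency pairs. In {\em Proc. of
RTA 2011}. arXiv:1101.0968.

\bibitem{tait}
W.~W. Tait. A realizability interpretation of the theory of species. In
{\em Logic Colloquium}, Lecture Notes in Mathematics 453, 1975.

\bibitem{xi}
H.~Xi. Dependent types for program termination verification. {\em Higher-Order
and Symbolic Computation} 15(1), 2002.

\end{thebibliography}

\end{document}
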